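# One Riemann sum suffices: embedding, sketching and dimension reduction for information distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abdullah, Kumar, McGregor, Vassilvitskii and Venkatasubramanian proved that the Jensen–Shannon and χ² divergences embed in finite-dimensional Euclidean space, can be sketched in the aggregate streaming model, and admit dimension reduction from simplex to simplex. We give a short proof that needs no Fourier analysis and no sampling of the kernel. Both divergences are integrals of squares, and a monotonicity property gives their Riemann sums small *relative* error. Cutting the sum off gives the additive embedding and the sketch. Wrapping it around gives a deterministic (1+ε)-embedding of the whole simplex in dimension O((d/ε) log(1/ε)). The original bound was O(n²d³/ε²), for a randomized embedding of n points.

## 1. Results

Let $\Delta_d$ be the set of probability vectors in $\mathbb R^d$. For $x,y>0$ put

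$$
\mathrm{JS}(x,y)=x\ln\frac{2x}{x+y}+y\ln\frac{2y}{x+y},\qquad
\chi^2(x,y)=\frac{(x-y)^2}{x+y},\qquad
\mathrm{He}(x,y)=(\sqrt x-\sqrt y)^2 .
$$

Extend each such $D$ to $x,y\ge0$ by continuity, and to $\Delta_d$ by $D(p,q)=\sum_i D(p_i,q_i)$. Since $D(x,y)\le x+y$, we have $D(p,q)\le2$. Throughout, $0<\varepsilon\le\frac12$, $d,n\ge2$, and $\|\cdot\|$ is the Euclidean norm.

In the *aggregate streaming model*, each entry $p_i$ or $q_i$ arrives once, in full, in arbitrary order.

An $f$-divergence $D_f(p,q)=\sum_i p_if(q_i/p_i)$ is *well-behaved* [1] if $\sqrt{D_f}$ embeds isometrically in a Hilbert space, $f(1)=f'(1)=0<f''(1)$, and $f'''(1)$ exists.

### Previous results

Abdullah et al. [1] proved three theorems.

- **(A)** JS and χ² embed deterministically in $\ell_2^2$ with additive error $\varepsilon$ in dimension $O(\frac{d^2}{\varepsilon}\log\frac d\varepsilon)$, also in the aggregate model. For inputs of polynomial precision, this gives a $(1+\varepsilon)$-approximation in space $O(\varepsilon^{-2}\log\frac1\varepsilon\log d)$.
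- **(B)** A random map embeds any $n$ points under JS or χ² with relative error $\varepsilon$ in dimension $O(n^2d^3/\varepsilon^2)$.
- **(C)** Under a well-behaved divergence, any $n$ points of $\Delta_d$ embed in $\Delta_k$, where $k=O(\varepsilon^{-2}\log n)$, with distortion $1+\varepsilon$. Distortion is measured up to a common scale factor. The embedding is constructive when the kernel has a finite-dimensional approximation with relative error.

To my knowledge, theirs is the only published proof of these theorems. It rests on the spectral representations of Fuglede and Topsøe [2] and Vedaldi and Zisserman [3]. For χ² alone, Li, Lebanon and Sminchisescu [4] give series expansions, including one with additive error $O(1/m)$ using $m$ features per coordinate. They do not treat JS or the relative error of distances.

### What is proved here

**Theorem 1.** Let $D\in\{\mathrm{JS},\chi^2\}$. There is an explicit deterministic map $\Phi:\Delta_d\to\mathbb R^M$, with $M=O(\frac d\varepsilon\log\frac d\varepsilon)$, such that

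$$
\big|\,\|\Phi(p)-\Phi(q)\|^2-D(p,q)\,\big|\le\varepsilon\qquad\text{for all }p,q\in\Delta_d .
$$

It can be computed in the aggregate model in space $O(M)$.

**Corollary.** Suppose the entries of $p,q$ are rationals with denominators at most $N$. In the aggregate model, $D(p,q)$ can be estimated within a factor $1\pm\varepsilon$, with failure probability at most $\gamma\le\frac13$, using $O(\varepsilon^{-2}\log\frac1\gamma\log\frac{dN}\varepsilon)$ bits.

For $N=d^{O(1)}$ and constant $\gamma$, this is $O(\varepsilon^{-2}\log\frac d\varepsilon)$ bits, which is within the bound in (A).

**Theorem 2.** Let $D\in\{\mathrm{JS},\chi^2\}$. There is an explicit deterministic map $\Psi:\Delta_d\to\mathbb R^{M'}$, with $M'=O(\frac d\varepsilon\log\frac1\varepsilon)$, such that

$$
\big|\,\|\Psi(p)-\Psi(q)\|^2-D(p,q)\,\big|\le\varepsilon D(p,q)\qquad\text{for all }p,q\in\Delta_d .
$$

**Theorem 3.** Let $D_f$ be well-behaved, for example JS, χ² or He. Given $p^1,\dots,p^n\in\Delta_d$, there are $\bar p^1,\dots,\bar p^n\in\Delta_k$, with $k=O(\varepsilon^{-2}\log n)$, and $\lambda>0$ such that

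$$
\big|\,\lambda D_f(\bar p^a,\bar p^b)-D_f(p^a,p^b)\,\big|\le\varepsilon D_f(p^a,p^b)\qquad\text{for all }a,b .
$$

The new points can be constructed from the pairwise divergences, without approximating any kernel.

These statements contain (A), (B) and (C). The main contribution is the simpler proof. The deterministic, $n$-independent bound in Theorem 2 also appears to be new. The only outside result used without proof is the standard $\ell_2$ sketch [5]. It is needed only for the Corollary, where [1] uses it too.

**Sources of the ideas.** Laplace integrals are a classical way to prove Hilbert embeddability; see Briët and Harremoës [6] for JS. Geometric grids for Laplace integrals appear in Beylkin and Monzón [7] and Sachdeva and Vishnoi [8], who analyse them by Euler–Maclaurin summation. Here monotonicity is enough. Adding up scales modulo $m$ is Assouad's device [9]; see also [10]. Theorem 3 keeps the plan of [1], which is to project randomly and then move to the centre of the simplex.

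## 2. The Riemann sum

In Sections 2–4, $D$ is JS or χ². Define $h$ and $g(w)=\int_0^w h$ as follows.

| $D$ | $h(w)$ | $g(w)$ |
|---|---|---|
| JS | $e^{-2w}$ | $\frac12(1-e^{-2w})$ |
| χ² | $4we^{-2w}$ | $1-(1+2w)e^{-2w}$ |

In both cases $h(w)/w$ is decreasing, $0\le h(w)\le\min(1,2e^{-w})$, and $0\le g(w)\le\min(w,1)$.

Put $\delta=\varepsilon/20$ and $t_j=e^{j\delta}$. Our features are

$$
\varphi_j(x)=\sqrt{\delta/t_j}\;g(t_jx),\qquad j\in\mathbb Z .
$$

The bound on $g$ gives

$$
0\le\varphi_j(x)\le\sqrt\delta\,e^{-|j|\delta/2}\qquad(0\le x\le1).\tag{1}
$$

**Lemma.** For all $x,y\ge0$,

$$
e^{-3\delta}D(x,y)\;\le\;\sum_{j\in\mathbb Z}\big(\varphi_j(y)-\varphi_j(x)\big)^2\;\le\;e^{3\delta}D(x,y).
$$

*Proof.* Assume $x<y$. For $r,s>0$,

$$
-\tfrac12\,\partial_r\partial_sD(r,s)=\int_0^\infty h(tr)\,h(ts)\,dt .\tag{2}
$$

Indeed, for JS we have $\partial_rD=\ln\frac{2r}{r+s}$, and both sides equal $\frac1{2(r+s)}$. For χ² we have $\partial_rD=1-\frac{4s^2}{(r+s)^2}$, and both sides equal $\frac{4rs}{(r+s)^3}$.

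Integrate (2) over the square $[x,y]^2$. Since $D$ is symmetric and vanishes on the diagonal,

$$
D(x,y)=\int_0^\infty\Big(\int_x^yh(tr)\,dr\Big)^2dt=\int_0^\infty\Big(\frac{g(ty)-g(tx)}t\Big)^2dt .\tag{3}
$$

The case $x=0$ follows by monotone convergence.

Substituting $t=e^u$ gives $D(x,y)=\int_{\mathbb R}F$, where

$$
F(u)=e^u\Big(\int_x^yh(e^ur)\,dr\Big)^2,\qquad\text{and}\qquad \delta F(j\delta)=\big(\varphi_j(y)-\varphi_j(x)\big)^2 .
$$

Because $h(w)/w$ is decreasing, so is $e^{-3u}F(u)=\big(\int_x^ye^{-u}h(e^ur)\,dr\big)^2$. Hence

$$
e^{-3\delta}\int_{j\delta}^{(j+1)\delta}F\;\le\;\delta F(j\delta)\;\le\;e^{3\delta}\int_{(j-1)\delta}^{j\delta}F .
$$

Sum over $j$. ∎

We also record that

$$
D(x,y)\ge\frac{(y-x)^2}{4y}\qquad(0\le x<y).\tag{4}
$$

For χ² this is clear. For JS, the quantity (2) is at least $1/(4y)$ on the square $[x,y]^2$.

## 3. Cutting the sum off

**Proof of Theorem 1.** For $0<\tau<1$, let $J=\lceil\delta^{-1}\ln(2d/\tau)\rceil$ and

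$$
\Phi(p)=\big(\varphi_j(p_i)\big)_{1\le i\le d,\ |j|\le J}\in\mathbb R^M,\qquad M=d(2J+1).
$$

Apply the Lemma to each pair $(p_i,q_i)$ and add. By (1), the omitted terms total at most

$$
d\sum_{|j|>J}\delta e^{-|j|\delta}\le2de^{-J\delta}\le\tau .
$$

Since $|e^{\pm3\delta}-1|\le\varepsilon/4$, we obtain

$$
\big|\,\|\Phi(p)-\Phi(q)\|^2-D(p,q)\,\big|\le\tfrac\varepsilon4D(p,q)+\tau .\tag{5}
$$

Take $\tau=\varepsilon/2$ and use $D(p,q)\le2$. In a stream, each arriving entry determines its own block of $2J+1$ coordinates, so the order of arrival does not matter. ∎

**Proof of the Corollary.** We use the sketch of Alon, Matias and Szegedy [5]. Given additive updates to the coordinates of $z\in\mathbb R^M$, it estimates $\|z\|^2$ within a factor $1\pm\varepsilon/3$ with probability at least $1-\gamma$. It stores $O(\varepsilon^{-2}\log\frac1\gamma)$ signed sums of the coordinates of $z$, each with a seed of $O(\log M)$ bits.

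If $p\ne q$, then $|p_i-q_i|\ge N^{-2}$ for some $i$, so (4) gives $D(p,q)\ge1/(4N^4)$. Take $\tau=\varepsilon/(32N^4)$ and sketch $z=\Phi(p)-\Phi(q)$. When an entry arrives, generate its features one at a time and pass them to the sketch.

Compute each feature, by a fixed rule, as a multiple of $\rho=\tau/(8M)$ with error at most $\rho$. The coordinates of $z$ lie in $[-1,1]$ and move by at most $2\rho$, so $\|z\|^2$ changes by at most $8M\rho=\tau$.

For $p\ne q$, (5) now bounds the total error before sketching by $\frac\varepsilon4D(p,q)+2\tau\le\frac\varepsilon2D(p,q)$. For $p=q$, the sketched vector is exactly zero. So the output is within a factor $1\pm\varepsilon$ of $D(p,q)$. Each stored sum takes $O(\log(M/\rho))=O(\log(dN/\varepsilon))$ bits. ∎

## 4. Wrapping the sum around

For a given pair $x<y$, only the scales $t_j$ near $1/y$ matter. Distant scales can therefore share a coordinate.

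**Proof of Theorem 2.** Let $m=\lceil\frac4\delta\ln\frac{32}{\delta^2}\rceil$. Define $\psi:[0,1]\to\mathbb R^m$ by

$$
\psi_b(x)=\sum_{j\equiv b\ (\mathrm{mod}\ m)}\varphi_j(x),\qquad b=1,\dots,m .
$$

These series converge geometrically by (1). Put $\Psi(p)=(\psi(p_1),\dots,\psi(p_d))\in\mathbb R^{dm}$.

Fix $0\le x<y\le1$. Write $D=D(x,y)$ and

$$
v_j=\varphi_j(y)-\varphi_j(x)=\sqrt{\delta t_j}\int_x^yh(t_jr)\,dr\ge0 .
$$

The mean of the decreasing function $r\mapsto e^{-tr}$ on $[x,y]$ is at most its mean on $[0,y]$, which is at most $\min(1,\frac1{ty})$. Using $h(w)\le2e^{-w}$ and then (4), we get

$$
v_j\le2\sqrt{\delta t_j}\,(y-x)\min\Big(1,\frac1{t_jy}\Big)\le4\sqrt{\delta D}\;e^{-|j\delta+\ln y|/2}.
$$

The window $W=\{j:-m\delta/2\le j\delta+\ln y<m\delta/2\}$ consists of $m$ consecutive integers. Summing two geometric series and using $1-e^{-\delta/2}\ge\delta/4$ gives

$$
\sum_{j\notin W}v_j\le32\sqrt{D/\delta}\;e^{-m\delta/4}\le\delta\sqrt D .
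$$

The vector $\psi(y)-\psi(x)$ is obtained from $v$ by adding the entries in each residue class. This cannot decrease the norm, because $v\ge0$. It preserves the norm of the part of $v$ inside $W$, because $W$ meets each class once. By the triangle inequality,

$$
\|v\|\le\|\psi(y)-\psi(x)\|\le\|v\|+\delta\sqrt D .
$$

The Lemma now yields

$$
e^{-3\delta}D\le\|\psi(y)-\psi(x)\|^2\le(e^{3\delta/2}+\delta)^2D\le e^{5\delta}D .
$$

Both factors lie in $[1-\varepsilon,1+\varepsilon]$. Sum over the $d$ coordinates. ∎

## 5. From simplex to simplex

The three named divergences are well-behaved. For JS and χ², identity (3) shows that sending $x$ to the function $t\mapsto g(tx)/t$ in $L^2(0,\infty)$ is an exact Hilbert embedding. For He, use $x\mapsto\sqrt x$. Apply these maps to each coordinate. In all three cases $f(u)=D(1,u)$ is smooth near $1$, with $f(1)=f'(1)=0$ and $f''(1)\in\{\frac12,1\}$.

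Nothing else from Sections 2–4 is needed.

**Proof of Theorem 3.**

*Exact coordinates.* Translate the Hilbert embedding so that $p^1$ maps to $0$. The Gram matrix of the $n$ images is

$$
B_{ab}=\tfrac12\big(D_f(p^a,p^1)+D_f(p^b,p^1)-D_f(p^a,p^b)\big).
$$

Factor $B=ZZ^{\mathsf T}$, as in Schoenberg [11]. The rows $z_a\in\mathbb R^n$ of $Z$ satisfy $\|z_a-z_b\|^2=D_f(p^a,p^b)$.

*Projection.* This step is the Johnson–Lindenstrauss lemma [12], and we include its standard proof (cf. [13]). Let $\ell=\lceil216\,\varepsilon^{-2}\ln n\rceil$, and let $A$ be an $\ell\times n$ matrix of independent $N(0,1/\ell)$ entries. For $z\ne0$, the ratio $R=\|Az\|^2/\|z\|^2$ is a mean of $\ell$ independent squared standard Gaussians. Hence

$$
\mathbb E\,e^{s\ell(R-1)}=\big(e^{-s}/\sqrt{1-2s}\big)^\ell\le e^{2\ell s^2}\qquad(|s|\le\tfrac14).
$$

Markov's inequality with $s=\pm\varepsilon/12$ gives $\Pr[\,|R-1|>\varepsilon/3\,]\le2e^{-\ell\varepsilon^2/72}\le2n^{-3}$. So with probability at least $1-1/n$, the points $v_a=Az_a$ preserve all squared distances within a factor $1\pm\varepsilon/3$.

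*Return to the simplex.* For $v\in\mathbb R^\ell$ and small $\theta>0$, the vector

$$
\pi_\theta(v)=\tfrac1{2\ell}\,(\mathbf 1+\theta v,\ \mathbf 1-\theta v)
$$

lies in $\Delta_{2\ell}$. For fixed reals $\alpha,\beta$, Taylor's formula gives

$$
(1+\theta\alpha)\,f\Big(\frac{1+\theta\beta}{1+\theta\alpha}\Big)=\tfrac12f''(1)\,\theta^2(\alpha-\beta)^2+o(\theta^2).
$$

Put $\lambda_\theta=2\ell/(f''(1)\theta^2)$ and sum over the $2\ell$ coordinates:

$$
\lambda_\theta\,D_f\big(\pi_\theta(v_a),\pi_\theta(v_b)\big)\longrightarrow\|v_a-v_b\|^2\qquad(\theta\to0).
$$

If $v_a=v_b$, both sides are zero. There are finitely many pairs, so for small enough $\theta$ every left side is within a factor $1\pm\varepsilon/3$ of its limit. Repeated halving finds such a $\theta$.

Take $\bar p^a=\pi_\theta(v_a)$, $\lambda=\lambda_\theta$ and $k=2\ell$. The theorem follows because $(1\pm\varepsilon/3)^2\in[1-\varepsilon,1+\varepsilon]$. ∎

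## 6. Comparison with the original proof

| Step | In [1] | Here |
|---|---|---|
| Representation | Complex Fourier kernels, quoted from [3] | Identity (2), checked by direct calculation |
| Additive embedding | A derivative bound for an oscillating integrand, a quantization lemma and a truncation lemma; feature weights are integrals | Monotonicity and a geometric series; features are in closed form |
| Relative embedding | A separate sampling argument, with comparisons to Hellinger distance, numerically evaluated moments, and Chebyshev and union bounds | The same features, added modulo $m$ |
| Simplex reduction | Passes through the sampled embedding | Uses exact coordinates, with no kernel approximation |
| JS and χ² | Two parallel developments | One argument |
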